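# The Estes–Guralnick conjecture up to finitely many obstructions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

McKee and Smyth classified the symmetrizable integer matrices with spectrum in $[-2,2]$, extending their classification of the symmetric ones [MS]. That work belongs to a programme which studies algebraic integers through integer matrices. A basic question for the programme is which polynomials come from such matrices at all.

Call a monic $f\in\mathbb Z[x]$ *totally real* if its roots are real and distinct. Estes and Guralnick [EG] conjectured in 1993 that every totally real polynomial is the minimal polynomial of an integer symmetric matrix. We call $f$ a *counterexample* if it is not. This property is invariant under the translations $x\mapsto x+k$, $k\in\mathbb Z$.

### Previous results

- Every totally real polynomial *divides* the characteristic polynomial of an integer symmetric matrix (Estes [E]). Size $9\deg f$ suffices (Kummer [K]).
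- The conjecture holds in degree at most $4$ [EG].
- It is false in general (Dobrowolski [D]). McKee [M] found counterexamples of degree $6$. McKee and Yatsyna [MY1, MY2] showed that there are counterexamples of every degree $d\ge6$. These are irreducible, being minimal polynomials of algebraic integers of small span or small trace. Degree $5$ is open.
- Call a number field *primitive* if it has no proper subfield other than $\mathbb Q$. Yatsyna [Y] proved that, in fixed degree and up to translation, all but finitely many totally real polynomials defining primitive fields are interlaced by a monic integer polynomial. This is a necessary condition for being a minimal polynomial.

To my knowledge, it was not known in any degree $n\ge5$ whether the conjecture holds for most polynomials, or whether the irreducible counterexamples are finite in number.

### New results

**Theorem A.** *For every $n$ there is an effectively computable $C(n)$ with the following property. Let $f$ be totally real with roots $\alpha_1,\dots,\alpha_n$. Suppose that*
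$$\max_{i,j}|h(\alpha_i)-h(\alpha_j)|>C(n)$$
*for every nonconstant $h\in\mathbb Z[x]$ of degree less than $n$. Then some integer symmetric $4n\times4n$ matrix has minimal polynomial $f$ and characteristic polynomial $f^4$.*

**Corollary B.**

1. *The conjecture holds for every $f$ of degree $n$ whose roots are pairwise more than $\max(2,C(n))$ apart.*
2. *Among totally real polynomials of degree $n$ with all roots in $[-T,T]$, the proportion of counterexamples tends to $0$ as $T\to\infty$.*
3. *For every totally real $f$, the conjecture holds for $(x-a)f(x)$ for all but finitely many $a\in\mathbb Z$.*

**Theorem C.** *Fix $n$.*

1. *If $\alpha$ is a root of an irreducible counterexample of degree $n$, then $\mathbb Z[\alpha]$ contains an element of degree at least $5$ whose conjugates are bounded effectively in terms of $n$.*
2. *If $n$ is prime or $n\le9$, there are only finitely many irreducible counterexamples of degree $n$ up to translation, and they lie in an effectively computable finite set. For every $n$, the same holds for counterexamples defining primitive fields.*
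3. *If $n$ has a proper divisor $d\ge6$, there are infinitely many irreducible counterexamples of degree $n$ up to translation.*

Parts 2 and 3 decide finiteness in every degree except $10$, $15$ and $25$. A reducible quintic is never a counterexample, by [EG] and block sums. So **in the open degree $5$, the conjecture has at most finitely many exceptions up to translation**.

For rings of integers we obtain a structure theorem in every degree. Call an order *realizable* if it is isomorphic to a ring of integer symmetric matrices containing the identity. The conjecture holds for $f$ exactly when $\mathbb Z[x]/(f)$ is realizable.

A *type* is a pair $(F,\mathcal K)$, where $F$ is a totally real number field and $\mathcal K$ is an étale $F\otimes\mathbb Q_2$-algebra. A field $K$ *has this type* if there is an embedding $F\to K$ for which $K\otimes\mathbb Q_2\cong\mathcal K$ over $F\otimes\mathbb Q_2$.

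**Theorem D.** *For each $n$ there is a finite list of types such that, for every totally real field $K$ of degree $n$, the ring $\mathcal O_K$ is non-realizable if and only if $K$ has a type in the list.*

Section 8 uses the Dynkin diagram $E_8$ to show that the $2$-adic datum cannot be omitted.

Finally, the symmetrizable matrices of [MS] give no additional minimal polynomials, so all these results apply to them too. Recall that $B$ is *symmetrizable* if $D^{-1}BD$ is symmetric for some positive diagonal matrix $D$.

**Proposition E.** *Symmetrizable integer matrices and symmetric integer matrices have the same set of minimal polynomials.*

I do not decide whether a quintic counterexample exists, and I do not compute $C(n)$. The list in Theorem D is not claimed to be effective.

### Method

As in [EG], one uses trace forms to let an order act self-adjointly on a positive definite unimodular lattice. In rank at most $8$ an odd unimodular lattice must be $\mathbb Z^N$, but in higher rank there are other classes.

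We move the lattice by the adelic centralizer of the order and show that the resulting orbit meets the class of $\mathbb Z^N$. This follows the strategy of Ellenberg and Venkatesh [EV] for representations of quadratic forms. The deep input is the equidistribution theorem of Einsiedler, Lindenstrauss, Mohammadi and Wieser [ELMW]. Apart from effectivity, the earlier theorem of Gorodnik and Oh [GO] suffices.

We show that only small elements of the order can obstruct equidistribution. We then solve the local problems, where the main difficulty is at $2$.

## 2. Preliminaries

A *totally real algebra* $K$ is a finite product of totally real number fields. For $x\in K$, put $\operatorname{house}(x)=\max|\sigma(x)|$ over all $\sigma:K\to\mathbb R$. There are finitely many algebraic integers of bounded degree and house.

For an order $\mathcal O\subset K$, let $\mathcal O^\vee$ be its dual under $\operatorname{Tr}=\operatorname{Tr}_{K/\mathbb Q}$. A subscript $p$ denotes tensor product with $\mathbb Z_p$. A *representation* of $\mathcal O$ is an injective unital ring homomorphism $\mathcal O\to M_N(\mathbb Z)$ with symmetric values. Subrings of realizable orders are realizable.

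If $\varphi:K\to M_N(\mathbb Q)$ is an algebra homomorphism with symmetric values, there is a unique symmetric $K$-bilinear form $b$ on $\mathbb Q^N$ with
$$\operatorname{Tr}(x\,b(v,w))=\varphi(x)v\cdot w .$$
We call it the *$K$-form* of $\varphi$. It is totally positive definite. Conversely, $K$ acts self-adjointly for the trace form $\operatorname{Tr}\circ\, b$ of any symmetric $K$-bilinear form $b$. The same correspondence holds over $\mathbb Q_p$.

A lattice is *self-dual* if it equals its dual for the trace form. The *multiplier ring* of a lattice $L$ is $\{x:xL\subset L\}$.

Let $I_k$ denote the sum of $k$ squares. We use two standard facts.

**(Q1)** A totally positive element $a$ of a totally real field is a sum of four squares. So is any nonzero element $a$ of a $p$-adic field. Quaternion multiplication then gives $aI_4\cong I_4$. Hence $U^{\perp4}\cong I_{4\dim U}$ for every totally positive definite space $U$, and for every nondegenerate $p$-adic space $U$. Over a $p$-adic field $I_8$ is hyperbolic, and so is $I_4$ if $p$ is odd.

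**(Q2)** Let $R=\mathcal O_F$ for a number field $F$. If $p$ is odd, self-dual $R_p$-lattices on isometric $F_p$-spaces are isometric. If $p=2$, they are isometric exactly when their *norm groups*
$$\mathfrak n(L)=\{b(w,w):w\in L\}+2R_2^\vee$$
agree. This is [O, 92:1 and 93:16], applied at each place after scaling $b$ by a generator of the different. The set $\mathfrak n(L)$ is an additive group, stable under multiplication by squares of $R_2$.

We also note that if $R=\mathcal O_F$ lies in an order $\mathcal O$ of a field $K$, then $R$ is a $\mathbb Z$-direct summand of $\mathcal O$. Dualizing gives
$$\operatorname{Tr}_{K/F}(\mathcal O^\vee)=R^\vee. \tag{1}$$

**Proof of Proposition E.** Let $B=(b_{ij})$ be a symmetrizable integer matrix. Its symmetrization $B'$ has entries $\pm\sqrt{b_{ij}b_{ji}}$ [MS, §4]. These lie in a ring
$$\mathcal R=\mathbb Z[\sqrt{p_1},\dots,\sqrt{p_k}]\cong\bigotimes_i\mathbb Z[\sqrt{p_i}],$$
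with distinct primes $p_i$.

For a prime $p$, multiplication by an integer quaternion of norm $p$ gives $Q\in M_4(\mathbb Z)$ with $QQ^T=Q^TQ=pI$. Thus $\sqrt p\mapsto\left(\begin{smallmatrix}0&Q\\Q^T&0\end{smallmatrix}\right)$ represents $\mathbb Z[\sqrt p]$, and Kronecker products give a representation of $\mathcal R$.

Applying this representation entrywise to matrices over $\mathcal R$ is an injective ring homomorphism that commutes with transposition. It takes $B'$ to an integer symmetric matrix with the same minimal polynomial as $B$. The converse inclusion is trivial. ∎

## 3. A local–global principle

### The equidistribution theorem

Let $\mathbb A$ and $\mathbb A_f$ be the adeles and finite adeles of $\mathbb Q$. Let $G,H$ be simply connected, semisimple, $\mathbb Q$-anisotropic groups. Let $\pi:G\to\mathrm{SL}_N$ and $\iota:H\to\mathrm{SL}_N$ be $\mathbb Q$-homomorphisms with finite kernels and $\iota(H)\subsetneq\pi(G)$, and let $g\in\pi(G(\mathbb A))$.

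Write $X$ and $Y$ for the images of $\pi(G(\mathbb A))$ and $\iota(H(\mathbb A))g$ in $\mathrm{SL}_N(\mathbb Q)\backslash\mathrm{SL}_N(\mathbb A)$. They carry invariant probability measures $\mu_X$ and $\mu_Y$.

For a $\mathbb Q$-subgroup $M$, let $v_M\in\bigwedge^{\dim M}M_N(\mathbb Q)$ span the top exterior power of $\operatorname{Lie}M$. Using maximum norms, put
$$\operatorname{cpl}(M,g)=\prod_{p\le\infty}\|\operatorname{Ad}(g_p^{-1})v_M\|_p .$$
Let $\operatorname{mcpl}(Y)$ be the minimum of this quantity over semisimple $\mathbb Q$-groups $M$ with $\iota(H)\subset M\subsetneq\pi(G)$.

**Theorem** (special case of [ELMW, Theorem 1.1]). *For every locally constant function $u$ on $X$,*
$$\Big|\int u\,d\mu_Y-\int u\,d\mu_X\Big|\le c\cdot\operatorname{mcpl}(Y)^{-\kappa}. \tag{2}$$
*Here $\kappa>0$ depends only on $N$, and $c$ depends only on $G,\pi,u$. Both are effective.*

### Application to symmetric matrices

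Let $F$ be a totally real field and let $\rho:\mathcal O_F\to M_N(\mathbb Z)$ be a representation. Let $W$ be $\mathbb Q^N$ with its $F$-form. Put $G=\operatorname{Res}_{F/\mathbb Q}\operatorname{Spin}(W)$, with the natural map $\pi:G\to\mathrm{SL}_N$.

**Theorem 1.** *There is an effective constant $C(\rho)$ with the following property. Let $K\supset F$ be a totally real algebra. Let $\varphi:K\to M_N(\mathbb Q)$ be a homomorphism with symmetric values which extends $\rho$ and makes $\mathbb Q^N$ a free $K$-module of rank at least $3$. Let $g\in\pi(G(\mathbb A_f))$, and let $\mathcal O\subset K$ be the multiplier ring of $L=\mathbb Q^N\cap g\widehat{\mathbb Z}^N$.*

*If every $x\in\mathcal O\setminus F$ has $\operatorname{house}(x)>C(\rho)$, then there is $\gamma\in\mathrm{SO}_N(\mathbb Q)$ such that $\gamma^{-1}\varphi\gamma$ is a representation of $\mathcal O$.*

*Proof.* We may assume $K\ne F$. Let $V$ be $\mathbb Q^N$ with its $K$-form, and let $H=\operatorname{Res}_{K/\mathbb Q}\operatorname{Spin}(V)$, with its natural map $\iota$. Both $G$ and $H$ are simply connected and semisimple. They are anisotropic because their real points are compact. Put $g_\infty=1$.

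Let $M$ satisfy $\iota(H)\subset M\subsetneq\pi(G)$. Write $\mathfrak h\subset\mathfrak m\subsetneq\mathfrak g$ for the three rational Lie algebras.

*Step 1. The commutant of $\mathfrak m$ in $M_N(\mathbb Q)$ lies in $\varphi(K)$ and strictly contains $\rho(F)$.*

Decompose $\mathbb C^N=\bigoplus_\sigma V_\sigma$ into the mutually orthogonal eigenspaces of $K$. Then
$$\mathfrak h_{\mathbb C}=\bigoplus_\sigma\mathfrak{so}(V_\sigma),\qquad \mathfrak{so}_N(\mathbb C)=\mathfrak h_{\mathbb C}\oplus\bigoplus_{\{\sigma,\tau\},\ \sigma\neq\tau}V_\sigma\wedge V_\tau .$$
Since $\dim V_\sigma\ge3$, the $\mathfrak h_{\mathbb C}$-modules $V_\sigma\wedge V_\tau\cong V_\sigma\otimes V_\tau$ are irreducible and pairwise non-isomorphic. So $\mathfrak m_{\mathbb C}$ is the sum of $\mathfrak h_{\mathbb C}$ and some of them.

For $v,w,z$ in three different eigenspaces, $[v\wedge w,w\wedge z]=\pm(w\cdot w)\,v\wedge z$. Hence the pairs $\{\sigma,\tau\}$ that occur define a partition $\mathcal P$ of the set of all $\sigma$, and
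$$\mathfrak m_{\mathbb C}=\bigoplus_{B\in\mathcal P}\mathfrak{so}\Big(\bigoplus_{\sigma\in B}V_\sigma\Big).$$
The commutant consists of the operators that are scalar on each block. It lies in $\varphi(K)\otimes\mathbb C$ and has dimension $|\mathcal P|$.

The algebra $\mathfrak g$ corresponds to the partition by $\sigma|_F$, which has $[F:\mathbb Q]$ blocks. As $\mathcal P$ is strictly finer, Step 1 follows.

*Step 2. Some $x\in\mathcal O\setminus F$ has $\operatorname{house}(x)\ll\Delta^{N^2}$, where $\Delta=\operatorname{cpl}(M,g)$.*

Implied constants here are effective and depend only on $N$.

Let $\Lambda=\mathfrak m\cap\operatorname{End}(L)$, and take $v_M$ to be the wedge of a $\mathbb Z$-basis of $\Lambda$. The module $g_p^{-1}\Lambda_pg_p$ is saturated in $M_N(\mathbb Z_p)$, so each finite place contributes $1$ to $\Delta$. Hence $\Lambda$ has covolume $\ll\Delta$ for the Euclidean norm on matrices.

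A nonzero $Z\in\Lambda$ is skew and preserves $L$, so $\|Z\|^2=-\operatorname{tr}Z^2\ge1$. By Minkowski's second theorem, $\mathfrak m$ is spanned by elements $Z_j\in\Lambda$ of norm $\ll\Delta$.

The lattice $L$ is integral and unimodular, because each $g_p$ is orthogonal. A reduced basis of $L$ therefore has determinant $\pm1$ and consists of vectors of length $\ll1$. In this basis the $Z_j$ are integer matrices with entries $\ll\Delta$.

By Cramer's rule, the solutions of the linear system $TZ_j=Z_jT$ are spanned by integer matrices with entries $\ll\Delta^{N^2}$. By Step 1, one of these is $\varphi(x)$ with $x\notin F$. It preserves $L$, so $x\in\mathcal O$. Its eigenvalues are the numbers $\sigma(x)$, which proves Step 2.

*Step 3. Conclusion.*

Let $J$ be the open subgroup $G(\mathbb R)\times\pi^{-1}(\mathrm{SL}_N(\widehat{\mathbb Z}))$ of $G(\mathbb A)$, and let $U\subset X$ be its image. The indicator function of $U$ is locally constant. The number $\mu_X(U)$ is positive, depends only on $\rho$, and is computable by the mass formula.

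By Step 2 and the hypothesis, $\operatorname{mcpl}(Y)\gg C(\rho)^{1/N^2}$. If $C(\rho)$ is large enough, (2) gives $\mu_Y(U)>0$. So
$$\iota(\eta)g=\gamma\,\pi(j)$$
for some $\eta\in H(\mathbb A)$, $\gamma\in\mathrm{SL}_N(\mathbb Q)$ and $j\in J$.

The real component shows that $\gamma$ is orthogonal. The finite components give $\gamma\widehat{\mathbb Z}^N=\iota(\eta_f)g\widehat{\mathbb Z}^N$. This module is stable under $\varphi(\mathcal O)$, since $\iota(\eta_f)$ commutes with $\varphi(K)$. Thus $\gamma^{-1}\varphi(x)\gamma$ is symmetric and integral for every $x\in\mathcal O$. ∎

**Remark (the ineffective version from [GO]).** In all our applications $V$ is a sum of copies of $I_4$, so $H(\mathbb Q_3)$ has no compact factor. In this case [GO, Theorem 1.7] can replace (2).

Suppose there were a sequence of data with $Y_i\cap U=\emptyset$ and with the least house on $\mathcal O_i\setminus F$ tending to infinity. Pass to a subsequence along which $\mu_{Y_i}$ converges. That theorem gives a connected $\mathbb Q$-subgroup $M\subset\pi(G)$ and elements $\delta_i\in\pi(G(\mathbb Q))$, $\eta_i\in H_i(\mathbb A)$ such that:

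- $\delta_i\iota(H_i)\delta_i^{-1}\subset M$ for large $i$;
- $\delta_i\iota(\eta_i)g_i$ converges;
- if $M=\pi(G)$, then $\mu_{Y_i}(U)\to\mu_X(U)$.

So $M$ is proper, and the lattices $\delta_i\iota(\eta_i)g_i\widehat{\mathbb Z}^N$ are eventually constant. By Step 1, some rational matrix $T\notin\rho(F)$ commutes with $M$ and preserves this lattice. Then $\delta_i^{-1}T\delta_i=\varphi_i(x_i)$ with $x_i\in\mathcal O_i\setminus F$ of constant house, a contradiction.

## 4. Proofs of Theorem A and Corollary B

**Proof of Theorem A.** Let $\mathcal O=\mathbb Z[x]/(f)=\mathbb Z[\alpha]$, $K=\mathcal O\otimes\mathbb Q$ and $N=4n$. Give $V=K^4$ the form $b=I_4$. By (Q1) its trace form is isometric to $I_N$. Identifying $V$ with $\mathbb Q^N$ gives a homomorphism $\varphi:K\to M_N(\mathbb Q)$ with symmetric values. The matrix $\varphi(\alpha)$ has characteristic polynomial $f^4$.

*An odd self-dual lattice with multiplier ring $\mathcal O$.* For all $p$ outside a finite set $\Sigma\ni2$, the order $\mathcal O_p$ is maximal and preserves $\mathbb Z_p^N$. For these $p$ put $L_p=\mathbb Z_p^N$.

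Let $p\in\Sigma$. Euler's formula $\mathcal O^\vee=f'(\alpha)^{-1}\mathcal O$ shows that $\mathcal O_p^\vee=\delta\mathcal O_p$ for some $\delta$. By (Q1), $V_p$ has an orthogonal basis $v_1,\dots,v_4$ with $b(v_i,v_i)=\delta$. The lattice $L_p=\bigoplus\mathcal O_pv_i$ is self-dual and has multiplier ring $\mathcal O_p$.

At $p=2$ we choose $\delta$ so that $L_2$ is odd. Let $e$ be a primitive idempotent of $\mathcal O_2$. The local ring $e\mathcal O_2$ is additively generated by its units, and the pairing $\operatorname{Tr}(\delta xy)$ on it is perfect. So $\operatorname{Tr}(\delta u)$ is odd for some unit $u$ of $e\mathcal O_2$. After replacing $\delta$ by $\delta(u+1-e)$, the vector $ev_1$ has odd norm.

The $L_p$ define a lattice $L$. By (Q2), $L_p=g_p\mathbb Z_p^N$ with $g_p$ orthogonal and $g_p=1$ for almost all $p$. Composing with a coordinate reflection if necessary, we may assume $\det g_p=1$.

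*Spinor norms.* Write $\theta$ for the spinor norm and $\tau_w$ for the reflection in $w$. Choose a positive integer $a$ whose $p$-adic valuation has the same parity as that of $\theta(g_p)$ for every $p$. Write $a=w\cdot w$ with $w\in\mathbb Z^N$. Transport $L$ and $\varphi$ by the rational rotation $\tau_w\tau_{e_1}$. After this, every $\theta(g_p)$ is represented by a unit.

Every unit of $\mathbb Z_p$ is $w\cdot w$ for some $w\in\mathbb Z_p^N$, and so is the spinor norm of $\tau_w\tau_{e_1}\in\mathrm{SO}_N(\mathbb Z_p)$. Multiplying $g_p$ on the right by such an element, we arrange $\theta(g_p)=1$. We take $g_p=1$ whenever $L_p=\mathbb Z_p^N$. Then $g=(g_p)$ comes from $\operatorname{Spin}_N(\mathbb A_f)$.

Apply Theorem 1 with $F=\mathbb Q$ and $\rho$ the scalar representation of $\mathbb Z$ on $\mathbb Z^{4n}$. Put $C(n)=2C(\rho)$. Every element of $\mathcal O\setminus\mathbb Q$ is $h(\alpha)$ for some nonconstant $h$ of degree less than $n$. By hypothesis it has house greater than $C(\rho)$. The matrix $\gamma^{-1}\varphi(\alpha)\gamma$ is as required. ∎

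**Proof of Corollary B.**

(1) Let $\ell>\max(2,C(n))$ be the least distance between roots. Let $h\in\mathbb Z[x]$ have degree $k$ with $1\le k<n$, and suppose its values at the roots lie in an interval of length $s$. Its leading coefficient is its divided difference at $k+1$ consecutive roots. Subtracting the midpoint of the interval from $h$ gives
$$1\le\frac s2\sum_{i=0}^k\frac1{\ell^k\,i!\,(k-i)!}=\frac{s}{2\,k!}\Big(\frac2\ell\Big)^k\le\frac s\ell .$$
So $s>C(n)$, and Theorem A applies.

(2) Divide the coefficient of $x^{n-k}$ by $T^k$. The polynomials being counted become the points of a lattice, of mesh tending to $0$, in a fixed bounded semialgebraic set of positive volume. Fix $\varepsilon>0$. By (1), for large $T$ the counterexamples lie in the semialgebraic subset where two rescaled roots are within $\varepsilon$ of each other. The volume of this subset tends to $0$ with $\varepsilon$.

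(3) Let $n=\deg f$. Suppose $h\in\mathbb Z[x]$ has degree at most $n$ and varies by at most $C(n+1)$ on the roots of $(x-a)f$. Subtracting a constant, assume $h(a)=0$.

Write $h=r+cf$ with $c\in\mathbb Z$ and $\deg r<n$. The values of $r$ at the roots of $f$ are bounded, so $r$ lies in a finite set independent of $a$. For large $|a|$, the equation $r(a)+cf(a)=0$ forces $c=0$ and then $r=0$. So Theorem A applies to $(x-a)f$. ∎

## 5. Extending a representation of a subfield

Let $R=\mathcal O_F$ and let $\rho:R\to M_N(\mathbb Z)$ be a representation. Let $\mathcal O\supset R$ be an order in a totally real field $K$.

We say that $\rho$ *extends $2$-adically to $\mathcal O$* if there is a $\mathbb Q_2$-algebra homomorphism $\psi:K_2\to M_N(\mathbb Q_2)$ with symmetric values such that:

- $\psi$ extends $\rho$;
- $\mathbb Q_2^N$ is a free $K_2$-module;
- the multiplier ring of $\mathbb Z_2^N$ is $\mathcal O_2$.

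**Proposition 2.** *There is an effective $C'(\rho)$ such that, if $\rho$ extends $2$-adically to $\mathcal O$ and $\mathcal O$ is not realizable, then some $x\in\mathcal O\setminus F$ has $\operatorname{house}(x)\le C'(\rho)$.*

*Proof.* Let $m=N/[K:\mathbb Q]$, which is an integer by freeness, and let $r=[K:F]$. Give $V=K^{4m}$ the form $I_{4m}$. By (Q1), the $F$-form of $\rho^{\oplus4}$ and the form $\operatorname{Tr}_{K/F}I_{4m}$ are both isometric to $I_{4mr}$. An $F$-isometry between them gives a symmetric extension $\varphi:K\to M_{4N}(\mathbb Q)$ of $\rho^{\oplus4}$, with $K$-form $I_{4m}$.

For each $p$ we find an $F_p$-linear isometry $g_p$ such that $g_p\mathbb Z_p^{4N}$ has multiplier ring $\mathcal O_p$.

- For almost all $p$, take $g_p=1$.
- For each remaining odd $p$, the space $V_p$ has a hyperbolic basis $e_j,f_j$. The lattice $\bigoplus_j(\mathcal O_pe_j\oplus\mathcal O_p^\vee f_j)$ is self-dual and has multiplier ring $\mathcal O_p$. By (Q2), it is the image of $\mathbb Z_p^{4N}$ under an $F_p$-linear isometry.
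- For $p=2$, the $K_2$-form of $\psi^{\oplus4}$ is isometric to $I_{4m}$ by (Q1). So $\varphi=g_2\psi^{\oplus4}g_2^{-1}$ for an orthogonal $g_2$. The two homomorphisms agree on $F$, so $g_2$ is $F_2$-linear.

At each place of $F$, write $g_p$ as a product of reflections. Then $g_p\oplus g_p$ is a product of pairs of reflections in vectors of equal norm. It therefore has determinant $1$ and trivial spinor norm, and lifts to the spin group.

Apply Theorem 1 to $\rho^{\oplus8}$, $\varphi\oplus\varphi$ and $g\oplus g$, and put $C'(\rho)=C(\rho^{\oplus8})$. ∎

**Proof of Theorem D.** For a given $F$ there are finitely many types $(F,\mathcal K)$ with $\dim_{\mathbb Q_2}\mathcal K=n$, since a $2$-adic field has finitely many extensions of bounded degree. Call such a type *bad* if no totally real field of that type has a realizable ring of integers.

For each type that is not bad, fix a field $K'$ of that type and a representation of $\mathcal O_{K'}$. Let $\rho$ be its restriction to $\mathcal O_F$. If $K$ has the same type, the isomorphism $K_2\cong K_2'$ shows that $\rho$ extends $2$-adically to $\mathcal O_K$. Suppose $\mathcal O_K$ is not realizable. Then Proposition 2 gives a strictly larger subfield $F(x)\subset K$, taken from a finite set of fields that depends only on the type.

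Now let $K$ be any totally real field of degree $n$ with $\mathcal O_K$ non-realizable. Start with $F=\mathbb Q$, and enlarge $F$ in this way as long as $(F,K_2)$ is not bad. The degree increases at each step, so we reach a bad type in fewer than $n$ steps. All the fields $F$ encountered lie in a finite set $\mathcal F_n$ independent of $K$.

The bad types with $F\in\mathcal F_n$ form the required list. ∎

## 6. Removing the $2$-adic condition for small subfields

Call a representation of $R=\mathcal O_F$ on $\mathbb Z^N$ *full* if $\mathfrak n(\mathbb Z_2^N)=R_2^\vee$.

**Lemma 3.** *If $\rho$ is full, then $\rho^{\oplus8n}$ extends $2$-adically to every order $\mathcal O\supset R$ in a totally real field $K$ of degree $n$.*

*Proof.* Since $N\ge[F:\mathbb Q]$, by (1) we can choose $\nu_1,\dots,\nu_{4N}\in\mathcal O^\vee$ whose traces to $F$ generate $R^\vee$ as a group. Let $L$ be the orthogonal sum of the lattices $\mathcal O_2e_j\oplus\mathcal O_2^\vee f_j$, where
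$$b(e_j,e_j)=\nu_j,\qquad b(e_j,f_j)=1,\qquad b(f_j,f_j)=0.$$
It is self-dual, has multiplier ring $\mathcal O_2$, and has $\mathbb Z_2$-rank $8nN$.

View $L$ as an $R_2$-lattice with the form $\operatorname{Tr}_{K/F}\circ\,b$. It spans a hyperbolic space and has norm group $R_2^\vee$. The lattice of $\rho^{\oplus8n}$ has the same rank and the same two properties, by (Q1) and fullness. By (Q2) the two lattices are isometric over $R_2$. Transporting the action of $K_2$ gives $\psi$. ∎

**Proposition 4.** *If $F$ is totally real of degree $d\le4$, then $R=\mathcal O_F$ has a full representation.*

*Proof.* By (1), a full representation restricts to a full representation of the integers of any subfield. Totally real fields of degree at most $2$ lie in real biquadratic fields, so we may assume $d\in\{3,4\}$.

Let $D$ be the discriminant of $F$, and write $R_2^\vee=\delta R_2$. Put $\bar R=R/2R$, and let $S\subset\bar R$ be the subring of squares. Define $\lambda:\bar R\to\mathbb F_2$ by $\lambda(x)=\operatorname{Tr}(\delta x)\bmod2$. The pairing $\lambda(xy)$ is perfect. Write $\operatorname{Nm}$ for the norm from $F_2$ to $\mathbb Q_2$, and $(\ ,\ )_v$ for Hilbert symbols.

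*A supply of representations.* For $a\in R_2$ dividing $2$, let $P(a)$ be the binary $R_2$-lattice with Gram matrix
$$\delta\begin{pmatrix}a&1\\1&2/a\end{pmatrix}.$$
Its determinant is $\delta^2$. So it is self-dual and spans the space $\delta aI_2$. Call $a$ *admissible* if
$$(D\cdot\operatorname{Nm}(\delta a),-1)_2=1 .$$

For each odd place $v$, let $\delta_v$ generate $R_v^\vee$. The different has norm $D$, so the formula for the tame symbol gives $\prod_{v\text{ odd}}(\delta_v,-1)_v=(D,-1)_2$. Also $\prod_{v\mid2}(\delta a,-1)_v=(\operatorname{Nm}(\delta a),-1)_2$.

If $a$ is admissible, the product of all these symbols is $1$. The existence theorem for prescribed Hilbert symbols [O, 71:19 and 71:19a] then gives a totally positive $\nu\in F$ such that
$$\nu I_2\cong\delta aI_2\ \text{ over }F_2,\qquad \nu I_2\cong\delta_vI_2\ \text{ at each odd }v .$$
Hence the space $\nu I_2$ contains a self-dual $R$-lattice $M(a)$ with $M(a)_2\cong P(a)$.

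Call an admissible $a$ *good* if $\lambda(aS)\ne0$. Then the trace form on $M(a)$ is odd, unimodular and positive definite of rank $2d\le8$. So it is isometric to $\mathbb Z^{2d}$ [O, 106:13]. This gives a representation of $R$ whose norm group contains $\delta a$.

Norm groups add under direct sums. It therefore suffices to show that **the good elements generate $\bar R$ as an $S$-module**.

*Case 1: some place above $2$ has odd ramification index.* This includes $d=3$. Some $t\in R_2$ then has odd trace, so $\operatorname{Nm}(1+2t)\equiv3\pmod4$. Every class in $\bar R$ has a representative $a$ dividing $2$, and one of $a$ and $a(1+2t)$ is admissible. So every class with $\lambda=1$ has a good representative. These classes generate $\bar R$ additively.

*Case 2: $d=4$ and every ramification index $e_v$ above $2$ is even.* Here $\bar R=\prod\bar R_v$ and $S=\prod S_v$, where
$$\bar R_v=k_v[\varpi]/(\varpi^{e_v}),\qquad S_v=k_v[\varpi^2],$$
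and $k_v$ is the residue field. Thus $|\bar R|=16$, $|S|=4$ and $|\bar R^\times/S^\times|=4$.

By Nakayama's lemma, it suffices to find, for each $v$, two good elements that are $k_v$-independent in $\bar R_v/(\varpi^2)$.

All traces from $R_2$ are even. So $\chi(a)=(\operatorname{Nm}a,-1)_2$ defines a character of $\bar R^\times/S^\times$, and admissibility of a unit depends only on its class in this group.

The ring $S_v$ does not contain $\varpi^{e_v-1}\bar R_v=(\varpi\bar R_v)^\perp$, so $S_v^\perp$ contains a unit. Hence $S^\perp$ contains a unit $a_0$, and counting gives $S^\perp=a_0S$.

Lift $a_0$ to $R_2$. The form $\operatorname{Tr}(\delta a_0xy)$ on $R_2$ is even and unimodular of rank $4$, with determinant $D\cdot\operatorname{Nm}(\delta a_0)$. Such a form is a sum of two even binary forms, each of determinant $3$ modulo $4$. Its determinant is therefore $1$ modulo $4$, so $a_0$ is admissible. Moreover, every admissible unit outside $a_0S^\times$ is good.

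Suppose $\chi$ is trivial. Then three of the four classes of units are good. The map $\bar R^\times/S^\times\to(\bar R_v/(\varpi^2))^\times/k_v^\times$ is a surjection onto a nontrivial group, so its fibres have at most two elements. Two good units therefore have different images, and they are independent.

Suppose $\chi$ is nontrivial. Then two classes of units are admissible, so there is a good unit $u$. Take $a$ of valuation $1$ at every $v\mid2$, and multiply it by a unit to make it admissible. The set $aS$ contains the nonzero ideal $\varpi^{e_v-1}\bar R_v$, on which $\lambda$ does not vanish. So $a$ is good. The elements $u$ and $a$ are independent at every $v$. ∎

## 7. Proof of Theorem C

**(1)** Let $\mathcal O=\mathbb Z[\alpha]$, which is not realizable. Suppose we have $x\in\mathcal O$ of degree at most $4$ and of house bounded effectively in terms of $n$. Initially we take $x=0$.

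Put $F=\mathbb Q(x)$ and $t=[\mathcal O_F:\mathbb Z[x]]$. Both range over computable finite sets. For each such $F$, fix a full representation $\rho$. It exists by Proposition 4, and so can be found by search.

The order $\mathcal O'=\mathcal O\,\mathcal O_F$ contains $\mathcal O$, so it is not realizable. Also $t\mathcal O'\subset\mathcal O$. By Lemma 3 and Proposition 2, there is $y\in\mathcal O'\setminus F$ with $\operatorname{house}(y)\le C'(\rho^{\oplus8n})$.

For some integer $c$ with $1\le c\le n^2$, the element $x+cty\in\mathcal O$ generates $F(y)$. Its house is effectively bounded, and its degree is at least twice that of $x$. After at most three such steps we reach degree at least $5$.

**(2)** In each case listed, every proper subfield of $\mathbb Q(\alpha)$ has degree at most $4$. So the element $x$ from (1) generates $\mathbb Q(\alpha)$. Since $\mathbb Z[x]\subset\mathbb Z[\alpha]$, the discriminant of the minimal polynomial of $\alpha$ is at most that of $x$, and is effectively bounded.

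By Győry's theorem [G], monic integer polynomials of given degree and nonzero discriminant fall into finitely many translation classes, which can be determined effectively. This proves (2).

**(3)** Write $n=dr$ with $r\ge2$. Let $P$ be an irreducible counterexample of degree $d$ [M, MY2], and let $\beta$ be a root of $P$.

Choose a prime $\mathfrak p$ of $\mathbb Q(\beta)$ with residue field $\mathbb F_p$. Choose $k\in\mathbb Z[x]$ of degree less than $r$ such that $x^r+k(x)-\beta$ is irreducible modulo $\mathfrak p$. For positive multiples $T$ of $p$, put
$$h_T(x)=\prod_{j=1}^r(x-jT)+k(x),\qquad f_T=P\circ h_T .$$
Then $h_T-\beta$ is irreducible over $\mathbb Q(\beta)$, so $f_T$ is irreducible of degree $n$.

For each conjugate $\beta'$ of $\beta$, the polynomial $T^{-r}(h_T(Ty)-\beta')$ tends to $\prod_j(y-j)$ as $T\to\infty$. So $f_T$ is totally real for large $T$, and the distance between its extreme roots tends to infinity. The $f_T$ therefore lie in infinitely many translation classes.

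If an integer symmetric matrix $A$ satisfied $f_T(A)=0$, then $h_T(A)$ would be an integer symmetric matrix with minimal polynomial $P$. This is impossible. ∎

The proof of (3) also shows that a single quintic counterexample would give infinitely many irreducible counterexamples in each of the remaining degrees $10$, $15$ and $25$.

## 8. The $2$-adic datum in Theorem D is necessary

Let $\zeta=e^{2\pi i/60}$, $\beta=\zeta+\zeta^{-1}$ and $F=\mathbb Q(\beta)$. The eight conjugates of the unit $\beta$ are the eigenvalues of the Dynkin diagram $E_8$. So $\mathcal O_F=\mathbb Z[\beta]$ is realizable.

**Proposition 5.** *For $k\ge1$, the ring of integers of the totally real field $K_k=F(\sqrt{2k+\beta})$ is not realizable. Consequently, non-realizability in degree $16$ is not characterized by any finite list of forbidden subfields.*

*Proof.* We first show that, in every representation of $\mathcal O_F$, the image $B$ of $\beta$ has zero diagonal.

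Let $b$ be the $F$-form and $e_i$ a standard basis vector. Then $\nu=b(e_i,e_i)$ is a totally positive element of $\mathcal O_F^\vee$ of trace $1$. The form
$$\langle x,y\rangle=\operatorname{Tr}_{F/\mathbb Q}\big(\nu(x\bar y+\bar xy)\big)$$
makes $\mathbb Z[\zeta]$ a positive definite integral lattice of rank $16$. It is generated by the vectors $\zeta^j$, which have norm $2$, and $\langle\zeta^j,\zeta^{j+1}\rangle=B_{ii}$.

If $B_{ii}\ne0$, this is an irreducible root lattice, so it is $A_{16}$ or $D_{16}$. All automorphisms of these lattices come from signed permutations of at most $17$ coordinates, so their eigenvalues have order at most $34$. But multiplication by $\zeta$ is an automorphism with eigenvalues of order $60$. Hence $B_{ii}=0$.

Now suppose $\mathcal O_{K_k}$ has a representation, and let $A$ be the image of $\sqrt{2k+\beta}$. Then $A^2=2kI+B$ has even diagonal, so every row sum of $A$ is even. For the all-ones vector $\mathbf 1$ we get $B\mathbf 1\equiv A^2\mathbf 1\equiv0\pmod2$. This contradicts $B\in\mathrm{GL}_N(\mathbb Z)$.

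The $K_k$ include infinitely many distinct quadratic extensions of $F$. Indeed, for any odd unramified prime of $F$ of degree one, some $2k+\beta$ has valuation $1$ at that prime.

If a finite list of forbidden subfields existed, two distinct quadratic extensions $K_k$ would contain the same forbidden subfield $E$, and so $E\subset F$. The field $F(\sqrt{13})$ of degree $16$ would then be forbidden too. But its ring of integers is $\mathcal O_F\otimes\mathcal O_{\mathbb Q(\sqrt{13})}$, because the discriminants are coprime. This ring is realizable by Proposition 4 and Kronecker products. ∎
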